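# Cellular Integrals and Multiple Zeta Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cellular integrals are the periods of $\mathcal M_{0,n}$ obtained by integrating one Parke–Taylor form over a real cell along which it has no poles. We prove that they span the multiple zeta values of weight $n-3$. In fact, twice every multiple zeta value is an integer combination of them. We also determine the codimension of the span of their integrands in the space of all convergent logarithmic forms. Brown, Carr and Schneps found by computer that it equals one for $n=9$. We show that it is one whenever $3$ divides $n$, and zero otherwise. The missing forms are detected by the odd Grothendieck–Teichmüller Lie algebra.

## 1. Introduction

A *cellular integral* is a convergent integral of the form

$$\int_{0<t_1<\dots<t_{n-3}<1}\frac{dt_1\cdots dt_{n-3}}{\prod_{i=1}^n (z_{c_{i+1}}-z_{c_i})},\tag{1.1}$$

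where $(c_1,\dots,c_n)$ is a cyclic ordering of $[n]=\{1,\dots,n\}$ and $(z_1,\dots,z_n)=(0,t_1,\dots,t_{n-3},1,\infty)$. The two factors containing $\infty$ are omitted. The integrand is called a *cell-form* in number theory and a *Parke–Taylor form* in physics. These integrals are the initial members of Brown's families of linear forms in zeta values [5], which include Apéry's approximations to $\zeta(2)$ and $\zeta(3)$. They are also the values at $\alpha'=0$ of those open string disk integrals that stay finite there [19].

Every cellular integral is a rational combination of multiple zeta values of weight $n-3$ [4, 6]. In the other direction, every multiple zeta value is the integral of a convergent sum of cell-forms, but the summands usually diverge. Whether the convergent integrals (1.1) suffice is raised as a question in [19]. Our first goal is to show that they do. Theorem 3.1 says that twice every multiple zeta value of weight $n-3$ is an integer combination of them. The factor two is already needed for $\zeta(3)$.

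One would like to deduce this from a statement about the integrands. Let $V_n$ be the lattice of logarithmic top forms that converge on the standard cell, and let $W_n\subset V_n$ be spanned by the convergent cell-forms. Brown, Carr and Schneps [6] constructed a basis of $V_n\otimes\mathbb Q$ from sums of divergent cell-forms. They also found that the $1463$ convergent cell-forms for $n=9$ span a space of dimension $1088$, whereas $V_9$ has rank $1089$ [6, Section 4.4]. Our second goal is to explain this missing dimension. Theorem 5.1 shows that $V_n/W_n$ has rank one if $3\mid n$ and rank zero otherwise.

Earlier evaluations of cellular integrals concern small $n$ [5, 6, 19] or special families [5, 15]. We know of no previous determination, for general $n$, of the span of the integrals or of the integrands.

The proof of Theorem 3.1 is elementary. Inserting a point into a cycle multiplies its form by a one-form, and these one-forms telescope. This gives the tensor decomposition of Keel and Tevelev [11, Section 2], made explicit for Parke–Taylor functions by Hollering and Pavlov [10, Section 3]. We use it to reduce any convergent form to convergent cell-forms and sums of two divergent ones. The symmetry of the cross-ratio then disposes of these sums.

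For Theorem 5.1 we compare $V_n/W_n$ with the solutions of Drinfeld's pentagon equation in odd variables. Naef and Willwacher [13] recently showed that the odd Grothendieck–Teichmüller Lie algebra is free on one generator of weight three. The powers of this generator account for the period three. Their theorem enters only in the upper bound of Theorem 5.1.

Section 2 fixes notation. Section 3 treats the integrals. Section 4 collects what we need about the odd pentagon equation, and Section 5 determines the span of the integrands.

## 2. Preliminaries

Let $S$ be a set with $n\ge3$ elements. A *cycle* on $S$ is an oriented cyclic order $C=(c_1,\dots,c_n)$, and its *edges* are the pairs $c_ic_{i+1}$. Put

$$f_C=\prod_{i=1}^n (z_{c_{i+1}}-z_{c_i})^{-1},$$

and let $H_S$ be the $\mathbb Z$-span of these functions. We recall two facts from [6, Sections 2 and 4.1]. Multiplication by a fixed volume factor identifies $H_S\otimes\mathbb Q$ with the space of logarithmic top forms on $\mathcal M_{0,n}$, of dimension $(n-2)!$. For $S=[n]$, the linear relations among the $f_{(\pi,n)}$ are spanned by the sums over all shuffles $\pi$ of two nonempty words that partition $[n-1]$.

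Inserting a new element $v$ into an edge $pq$ multiplies $f_C$ by

$$\omega_{pq}=\frac1{z_v-z_p}-\frac1{z_v-z_q}.$$

We use this notation for any $p,q\in S$. Since $\omega_{pq}+\omega_{qr}=\omega_{pr}$, we get

$$H_{S\cup v}=\Big\{\sum_{a\in S}\frac{\eta_a}{z_v-z_a}\ :\ \eta_a\in H_S,\ \sum_a\eta_a=0\Big\}.\tag{2.1}$$

Let $J\subset S$ with $2\le |J|\le n-2$. Write $S/J$ for $S$ with $J$ collapsed to one element $x$, and $J^+$ for $S$ with the complement of $J$ collapsed. The *residue*

$$\operatorname{Res}_J:H_S\to H_{J^+}\otimes H_{S/J}$$

sends $f_C$ to $f_{C'}\otimes f_{C''}$ if $J$ is consecutive in $C$, where $C',C''$ are the collapsed cycles, and to zero otherwise. It is computed by substituting $z_j=z_x+\epsilon y_j$ for $j\in J$ and taking the coefficient of $\epsilon^{1-|J|}$. Up to sign it is the Poincaré residue along a boundary divisor. Residues along nested subsets commute. If $|J|=2$, the two orders of $J$ give opposite residues.

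**Definition 2.1.** Fix a cycle $\delta$ on $S$, and call its edges *sides*. A *chord* is an interval $J$ of $\delta$ with $2\le|J|\le n-2$. A *block* of a cycle $C$ is a chord that is also consecutive in $C$. A cycle is *convergent* if it has no block. Let $V_S\subset H_S$ be the common kernel of the residues along all chords. Let $W_S\subset V_S$ be spanned by the $f_C$ with $C$ convergent.

For $\delta=(1,\dots,n)$ we write $V_n$ and $W_n$. Subsets and quotients of $S$ carry the cycle induced by $\delta$.

The elements of $V_S$ are exactly the forms that converge on the standard cell [6]. For $\eta\in V_S$, fix real $z_a,z_b,z_c$ in the cyclic order $\delta$ and put

$$I(\eta)=|(z_a-z_b)(z_b-z_c)(z_c-z_a)|\int\eta\prod_{i\ne a,b,c}dz_i .$$

The integral runs over all configurations on $\mathbb{RP}^1$ with cyclic order $\delta$. By Möbius covariance it does not depend on the choices, and it is invariant under relabelings that preserve $\delta$. Up to sign, $I(f_C)$ is (1.1).

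**Example 2.2.** For $n=3$ we have $V_3=W_3=H_S\cong\mathbb Z$. For $n=4$, the functions $f_{(1243)}$ and $f_{(1324)}$ form a basis of $H_S$. They have independent residues along $\{1,2\}$ and $\{2,3\}$, so $V_4=W_4=0$.

## 3. Cellular integrals and multiple zeta values

Let $\Lambda_n=I(W_n)$ be the additive group generated by the cellular integrals on $\mathcal M_{0,n}$.

**Theorem 3.1.** *Let $n\ge5$. Then $2I(\eta)\in\Lambda_n$ for every $\eta\in V_n$. In particular, twice every multiple zeta value of weight $n-3$ lies in $\Lambda_n$.*

The proof is given at the end of this section. Together with Brown's theorem quoted in the Introduction, it answers the question from [19].

**Corollary 3.2.** *The cellular integrals on $\mathcal M_{0,n}$ span the $\mathbb Q$-vector space of multiple zeta values of weight $n-3$.*

**Example 3.3.** For $n=6$ there are three convergent cell-forms up to sign, while $V_6$ has rank four. All three integrals equal $\pm2\zeta(3)$, the value of Beukers' integral [3, 5]. Hence $\zeta(3)\notin\Lambda_6$.

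We first introduce the forms that have to be added to $W_S$. Let $n\ge6$, let $e$ be a side, and let $C'$ be a convergent cycle on $S/e$. Replacing the collapsed element by the two orders of $e$ gives two cycles. Let $\xi_e(C')$ be the sum of their functions, and let $\Xi_e$ be the span of all $\xi_e(C')$. Put $\Xi_e=0$ for $n\le5$.

Two blocks *cross* if they cut $S$ into four nonempty parts. Each part is then an interval for both cyclic orders. It follows that the two cycles above have no blocks besides $e$ and its complement. Their residues along $e$ cancel, so $\Xi_e\subset V_S$.

**Lemma 3.4.** *Let $S=S'\cup v$, where $v$ lies between $i$ and $i+1$ in $\delta$. Let $pq$ be an edge of a cycle $C'$ on $S'$ with $p,q\notin\{i,i+1\}$. Suppose that every block of $C'$ contains $\{i,i+1\}$ or $\{p,q\}$. Then inserting $v$ into $pq$ gives a convergent cycle.*

*Proof.* Suppose the new cycle has a block $J$. Passing to the complement, we may assume $v\notin J$. If $|J|=n-2$, its complement is $\{i,v\}$ or $\{v,i+1\}$, and neither is an edge. Otherwise $J$ is a block of $C'$ that does not contain $\{i,i+1\}$. It therefore contains the edge $pq$, and inserting $v$ disconnects it. ∎

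Suppose now that $C'$ is convergent and $n\geq 6$. Removing $i$ and $i+1$ leaves two nonempty arcs of $C'$. Let $h_i$ be $1$ on the arc that runs from $i$ to $i+1$, and $0$ on the other. By Lemma 3.4 and telescoping, $f_{C'}\omega_{pq}\in W_S$ whenever $p,q$ lie on the same arc.

If $p$ and $q$ are the predecessor and successor of $i+1$ in $C'$, then $f_{C'}\omega_{pq}=\xi_{\{v,i+1\}}(C')$. The same holds with $i$ in place of $i+1$. Hence, modulo $W_S$,

$$f_{C'}\,\omega_{pq}\equiv\big(h_i(p)-h_i(q)\big)\,\xi_{\{v,i+1\}}(C')\qquad\text{for all }p,q\in S'\setminus\{i,i+1\},\tag{3.1}$$

$$\xi_{\{i,v\}}(C')\equiv-\xi_{\{v,i+1\}}(C').\tag{3.2}$$

By (3.2), the lattice $W_S+\Xi_e$ does not depend on $e$.

We need one more family of lattices for the induction. Let $e$ be a side, and let $X$ be a single element or a side, disjoint from $e$. A chord is *allowed* if it or its complement contains $X$ and misses $e$. Let $U(X,e)\subset H_S$ consist of the forms whose residues vanish along all chords that are not allowed. A cycle is *admissible* if all its blocks are allowed.

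**Proposition 3.5.** *For all $S$, $e$ and $X$ as above:*

*(a) $V_S=W_S+\Xi_e$.*

*(b) $U(X,e)$ is spanned by the $f_C$ with $C$ admissible.*

*Proof.* We prove both statements by induction on $n$.

(a) By Example 2.2 we may assume $n\ge5$. Write $S=[n-1]\cup v$ with $v=n$, and let $e'=\{n-1,1\}$, a side of $[n-1]$. Expand $\eta\in V_S$ as in (2.1). The residues along $\{v,1\}$ and $\{n-1,v\}$ give $\eta_1=\eta_{n-1}=0$. Therefore

$$\eta=\sum_{a=2}^{n-3}\theta_a\,\omega_{a,a+1},\qquad \theta_a=\eta_1+\dots+\eta_a=-(\eta_{a+1}+\dots+\eta_{n-1}).$$

Let $J$ be a linear interval in $[n-1]$ with $2\le|J|\le n-3$. Comparing poles in $z_v$ in the equation $\operatorname{Res}_J\eta=0$ gives $\operatorname{Res}_J\eta_a=0$ for $a\notin J$. Thus $\operatorname{Res}_J\theta_a=0$ unless $J\supset\{a,a+1\}$. This says that $\theta_a\in U(\{a,a+1\},e')$.

By (b) for $n-1$, it remains to treat $f_{C'}\omega_{a,a+1}$ with $C'$ admissible. If $C'$ is convergent, we apply (3.1). Otherwise $a$ and $a+1$ are joined in $C'$ by a unique path avoiding $e'$, and this path lies in every block that misses $e'$. Expand $\omega_{a,a+1}$ along the path. By Lemma 3.4, every term lies in $W_S$.

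(b) The case $n=3$ is trivial. Let $n\geq4$ and $\eta\in U(X,e)$. If $\eta\in V_S$, apply (a) with a side that contains $X$ and misses $e$. All cycles that occur are admissible.

Otherwise choose a smallest chord $J\supset X$ missing $e$ with $\operatorname{Res}_J\eta\neq0$. Since residues commute,

$$\operatorname{Res}_J\eta\in V_{J^+}\otimes U(\{x\},e).$$

Choose a side $e_0$ with $X\subset e_0\subset J$. By induction this residue is an integer combination of tensors $\theta\otimes f_{C''}$. Here $C''$ is admissible, and $\theta$ is either $f_{C'}$ or $\xi_{e_0}(C')$ with $C'$ convergent. We lift such a tensor by substituting the cycles of $\theta$ for $x$ in $C''$. We claim that this can be done without creating a block $J'$ that crosses $J$.

Suppose $|J|\ge3$. Then $|J|\ge4$, because $V_4=0$. Each of $J\cap J'$ and $J\setminus J'$ would be a single element or $e_0$, which is impossible.

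Suppose $J=\{a,a+1\}$. At the cost of a sign we may use either order of $J$. At least one order makes neither $\{a-1,a\}$ nor $\{a+1,a+2\}$ an edge, and we choose it. The two parts into which $J'$ cuts $S\setminus J$ are single elements or blocks of $C''$. A block of $C''$ missing $x$ contains $e$, so one of the two parts is a single element. Then $J'$ or its complement is one of the two excluded edges. This proves the claim.

The lifted cycles are therefore admissible. The residues along $e_0$ cancel in the lift of $\xi_{e_0}(C')$. Subtracting the lifts from $\eta$ thus removes the residue along $J$, and changes other residues only along allowed chords strictly containing $J$. Repeating this step, we reach $V_S$. ∎

*Proof of Theorem 3.1.* By Proposition 3.5(a) we may assume $n\ge6$ and consider only the forms $\xi_e(C')$. Fix a convergent cycle $C'$ on $\mathbb Z/(n-1)$, with $\delta$ the natural order. Let $g_i\in\mathbb R/\Lambda_n$ be the class of the integral of the form $\xi(C')$ in which the element $i$ is doubled. By (3.2),

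$$g_{i+1}=-g_i.\tag{3.3}$$

If $n-1$ is odd, this already gives $2g_i=0$.

Suppose $n-1$ is even. Let $\{i,i+1\}$ and $\{j,j+1\}$ be disjoint sides. Place $v$ between $i$ and $i+1$, and integrate $f_{C'}\omega_{j,j+1}$ first over $z_v$. The result is the integral over the standard cell of $\mathcal M_{0,n-1}$ of

$$f_{C'}\,\log\left|\frac{(z_{i+1}-z_j)(z_i-z_{j+1})}{(z_{i+1}-z_{j+1})(z_i-z_j)}\right|.$$

This is symmetric in $i$ and $j$. By (3.1),

$$\big(h_i(j)-h_i(j+1)\big)g_{i+1}=\big(h_j(i)-h_j(i+1)\big)g_{j+1}.$$

Draw $C'$ as a circle and the sides as segments inside it. If the two segments cross, the two coefficients are $\pm1$ with opposite signs, so $g_i=-g_j$.

The sides $\{1,2\},\{3,4\},\dots$ form a perfect matching. A noncrossing perfect matching joins two neighbors on the circle, which would give a block of $C'$. Hence two of these sides cross. For them $g_i=-g_j$, while $g_i=g_j$ by (3.3). So $2g_i=0$ for all $i$.

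Finally, a multiple zeta value of weight $n-3$ is, up to sign, the convergent integral of $\prod_i dt_i/(t_i-\varepsilon_i)$ with $\varepsilon_i\in\{0,1\}$. This form lies in $H_S$ by repeated use of (2.1), and hence in $V_n$. ∎

**Remark 3.6.** The exchange of $i$ and $j$ is a degenerate case of the hypergeometric transformation used by Rhin and Viola [14].

## 4. The odd pentagon equation

From now on we work over $\mathbb Q$. Lie algebras are graded and brackets obey the sign rule. For odd $u$ we write $u^2=\frac12[u,u]$.

**Definition 4.1.** The *odd Drinfeld–Kohno Lie algebra* $\mathfrak t_m$ is generated by odd elements $t_{ij}=-t_{ji}$ of weight one, for distinct $i,j\in[m]$. The relations are

$$[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0$$

for distinct indices.

This is the homotopy Lie algebra of the configuration space of $\mathbb R^3$. The elements $t_{1m},\dots,t_{m-1,m}$ generate a free ideal with quotient $\mathfrak t_{m-1}$, which acts trivially on the abelianization of the ideal [7]. Consequently the homology $H_r(\mathfrak t_m)$ is concentrated in weight $r$, and its Poincaré polynomial is $\prod_{j<m}(1+jq)$.

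For disjoint sets put $t_{A,B}=\sum_{a\in A,b\in B}t_{ab}$. Given disjoint $A_1,\dots,A_p$, the homomorphism $t_{ij}\mapsto t_{A_i,A_j}$ is written $u\mapsto u^{A_1,\dots,A_p}$. These maps make $\mathfrak t_\bullet$ a cosimplicial Lie algebra.

For an ordering $\pi$ of $[m]$ put $\alpha_\pi=\sum_{i<j}t_{\pi_i\pi_j}$, and write $\alpha=\alpha_{12\cdots m}$. The relations give

$$\alpha_\pi^2=Z:=\sum_{i<j}t_{ij}^2-\sum_{i<j<k}[t_{ij},t_{jk}]$$

for every $\pi$. The element $Z$ is central, since the $\alpha_\pi$ generate $\mathfrak t_m$.

The cosimplicial differential vanishes on $\mathfrak t_2=\langle\alpha,Z\rangle$. Hence $H^2(\mathfrak t_\bullet)=\mathfrak t_2$, and $H^3(\mathfrak t_\bullet)$ is the space of solutions $u\in\mathfrak t_3$ of the *pentagon equation*

$$u^{2,3,4}-u^{12,3,4}+u^{1,23,4}-u^{1,2,34}+u^{1,2,3}=0.\tag{4.1}$$

The normalized cochains show that there is no solution of weight one. They also show that the solutions of weight two are the multiples of $\phi=\frac12[t_{12},t_{23}]$.

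**Lemma 4.2.** *Every solution $u$ of (4.1) of weight $k\ge3$ satisfies*

$$u^{1,2,3}+u^{3,2,1}=0,\qquad u^{1,2,3}+u^{2,3,1}+u^{3,1,2}=0,\tag{4.2}$$

$$[\alpha,u]=0,\qquad [u^{1,2,3},t_{23}]+[u^{2,1,3},t_{13}]=0.\tag{4.3}$$

*Proof.* For even generators (4.2) is Furusho's theorem [9]. We adapt Willwacher's approach to it [18].

The element $u^{a,b,c}-u^{b,a,c}+u^{b,c,a}$ equals $r(t_{ab},t_{ac})$ for a Lie polynomial $r$. Take the alternating sum of (4.1) for the orders $abcd$, $bacd$, $bcad$, $bcda$. In the free generators $x=t_{ab}$, $y=t_{ac}$, $z=t_{ad}$ it reads

$$r(y,z)-r(x+y,z)+r(x,y+z)-r(x,y)=0.$$

Let $\rho(P)$ be the coefficient in $r$ of the word whose first variable occupies the positions $P\subset[k]$. The words containing all three letters give $\rho(P)=\rho(P')$ for $\emptyset\ne P\subsetneq P'\subsetneq[k]$. Also $\rho(\emptyset)=\rho([k])=0$, because $x^k$ is not a Lie element. Thus $r=c\big((x+y)^k-x^k-y^k\big)$. Setting $y=x$ shows that $c=0$.

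We have proved $u^{1,2,3}=u^{2,1,3}-u^{2,3,1}$. Exchanging $1$ and $3$ gives the first equation in (4.2), and the second follows.

The element $[\alpha,u]$ also solves (4.1). It is fixed by the transposition $(13)$, which negates both $\alpha$ and $u$. By (4.2) it vanishes. Finally, $2t_{23}=\alpha_{123}-\alpha_{132}$ and $2t_{13}=\alpha_{213}+\alpha_{132}$. Twice the last expression in (4.3) is therefore $[u^{2,1,3}-u^{1,2,3},\alpha_{132}]=[u^{1,3,2},\alpha_{132}]=0$. ∎

Equations (4.1)–(4.3) are Drinfeld's conditions [8] in odd variables. Their solutions form the odd Grothendieck–Teichmüller Lie algebra.

**Theorem 4.3** (Naef–Willwacher [13]). *The odd Grothendieck–Teichmüller Lie algebra is the free graded Lie algebra on one odd generator of weight three. That is, the solutions of (4.1)–(4.3) of weight $k\ge3$ form a line for $k=3,6$ and vanish otherwise.*

With $x=t_{12}$ and $y=t_{23}$, a solution of weight three is

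$$\psi=[\alpha,\phi]=[x^2,y]+[y^2,x].$$

The next proposition is the odd version of a construction of Drinfeld [8]; see also [2]. Binary trees have leaf set $[m]$ and carry no planar structure. We name subtrees by their sets of leaves.

**Proposition 4.4.** *There are a Lie algebra $\hat{\mathfrak t}$ containing $\mathfrak t_m$ as an ideal, and elements $\sigma_T\in\hat{\mathfrak t}$ of weight three indexed by binary trees, with the following properties.*

*(a) If $T'$ arises from $T$ by replacing $(AB)C$ with $A(BC)$, then $\sigma_{T'}-\sigma_T=\psi^{A,B,C}$.*

*(b) If $A$ and $B$ are siblings in $T$, then $[\sigma_T,t_{A,B}]=0$.*

*(c) In the situation of (a), $\sigma_{T'}^2-\sigma_T^2$ is a nonzero element of $\mathfrak t_m$.*

*Proof.* Let $\psi_{T,T'}$ be the sum of the elements $\psi^{A,B,C}$ along a sequence of moves from $T$ to $T'$. By (4.1), (4.2) and Mac Lane's coherence theorem [12], it does not depend on the sequence.

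Choose $T'$ in which the leaves $i,j$ are siblings, and put $D_T(t_{ij})=-[\psi_{T,T'},t_{ij}]$. Two choices of $T'$ are connected by moves that keep $i,j$ together. The labels of these moves commute with $t_{ij}$, so $D_T$ is well defined. On the generators we have $D_{T'}=D_T+\operatorname{ad}\psi_{T,T'}$ for all $T,T'$.

We claim that $D_T(t_{A,B})=0$ for siblings $A,B$. This holds for two leaves. If $A=(A_1A_2)$, induction on $|A|+|B|$ gives

$$D_T(t_{A,B})=-[\psi^{A_1,A_2,B},t_{A_2,B}]-[\psi^{A_2,A_1,B},t_{A_1,B}],$$

which vanishes by (4.3).

Each defining relation of $\mathfrak t_m$ is a bracket of two elements killed by a single $D_{T'}$. So every $D_T$ extends to a derivation. Fix $T_0$, and let a free odd generator $\sigma$ act on $\mathfrak t_m$ by $D_{T_0}$. Put $\hat{\mathfrak t}=\mathfrak t_m\rtimes\langle\sigma,\sigma^2\rangle$ and $\sigma_T=\sigma+\psi_{T_0,T}$. This gives (a) and (b).

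For (c), work in the free algebra on $x=t_{A,B}$ and $y=t_{B,C}$. We have $\sigma_{T'}^2-\sigma_T^2=D_T\psi+\psi^2$, with $D_Tx=0$ and $D_Ty=-[\psi,y]$. The part of degree two in $y$ is

$$-\big[[x^2,[x^2,y]],y\big]-[x^2,y]^2.$$

The word $x^4y^2$ occurs in it with coefficient $-1$. ∎

## 5. The span of the convergent cell-forms

**Theorem 5.1.** *Let $n\ge5$. The convergent cell-forms span $V_n\otimes\mathbb Q$ if $3\nmid n$. They span a hyperplane if $3\mid n$.*

Put $m=n-1$ and $\ell=n-3$. Let $N_n$ be the space of rational functionals on $V_n$ that vanish on $W_n$. We compute it using differential forms on the associahedron with values in $\mathfrak t_m$. Related constructions appear in work on long knots [16] and on formal weights [1].

### 5.1. Forms on the associahedron

Consider a polygon with corners $0,\dots,m$. Its diagonal $ab$ corresponds to the chord $\{a+1,\dots,b\}$. The faces $K_T$ of the associahedron $K$, of dimension $\ell$, are indexed by the dissections $T$ of this polygon. Its vertices are the triangulations, which we also regard as binary trees.

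A *system* $\mathcal L$ assigns a vector space to each dissection, with inclusions $\mathcal L(T')\subset\mathcal L(T)$ when $T'$ refines $T$. Let $\Omega(\mathcal L)$ be the complex of piecewise polynomial forms on the barycentric subdivision of $K$ that take values in $\mathcal L(T)$ on each face $K_T$.

Filtering by skeleta shows that $\Omega$ is exact. It also shows that integration is a quasi-isomorphism onto the cellular complex $\bigoplus_T\mathcal L(T)$, where $T$ has degree $\dim K_T$.

A cell of $T$ with corners $q_0<\dots<q_p$ gives a copy of $\mathfrak t_p$ in $\mathfrak t_m$, using the sets $A_i=\{q_{i-1}+1,\dots,q_i\}$. Copies from different cells commute. Their sum $\mathfrak t(T)$ is direct, as the next proof shows. The elements $\alpha$ and $Z$ are the sums of the corresponding elements of the cells. We obtain a differential graded Lie algebra

$$\mathfrak g=\Omega(\mathfrak t).$$

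**Lemma 5.2.** *(a) For $q<\ell$ we have $H^q(\mathfrak g)\cong H^{q+2}(\mathfrak t_\bullet)$ in every weight, where $q$ is the form degree.*

*(b) The cone of the product map $\mathfrak g^{\otimes r}\to\Omega(\mathfrak t^{\otimes r})$ has no cohomology in form degrees below $\ell$.*

*Proof.* For a set $\Gamma$ of diagonals, let $\mathbb Q_\Gamma(T)$ be $\mathbb Q$ if no diagonal of $T$ crosses a member of $\Gamma$, and $0$ otherwise. Thus $\mathbb Q_\emptyset$ is constant, and $\mathbb Q_\Gamma\otimes\mathbb Q_{\Gamma'}=\mathbb Q_{\Gamma\cup\Gamma'}$.

We first show that for $\Gamma\ne\emptyset$ the cohomology of $\Omega(\mathbb Q_\Gamma)$ lies in degree $\ell$. The cellular complex is the augmented chain complex of the simplicial complex of dissections not crossing $\Gamma$. Take a connected component $\Gamma_0$ of the crossing graph of $\Gamma$. A diagonal that crosses no member of $\Gamma_0$ has all of $\Gamma_0$ weakly on one side.

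If the convex hull of $\Gamma_0$ is the whole polygon, there is no such diagonal, and only $T=\emptyset$ contributes. Otherwise some edge of the hull is a diagonal. It crosses neither a member of $\Gamma$ nor a diagonal that avoids $\Gamma$. The simplicial complex is then a cone, and the cohomology vanishes.

It follows that (b) holds for any tensor product of systems $\mathbb Q_\Gamma$. With at most one nonconstant factor, the product map is a quasi-isomorphism. With two or more, the cohomology of the source lies in degrees at least $2\ell$, and that of the target in degree $\ell$.

Next we resolve $\mathfrak t$ by such systems. Let $\Delta_T$ be the simplicial complex with one full simplex on the corners of each cell of $T$. It is contractible. Write $\mathsf C_j(T)$ and $\mathsf Z_j(T)$ for its simplicial chains and cycles.

Apply the Dold–Kan correspondence to each weight of $\mathfrak t_\bullet$, noting that $\mathfrak t_0=\mathfrak t_1=0$. It shows that the system $T\mapsto\bigoplus_{\text{cells}}\mathfrak t_p$ is a direct sum of systems $\mathsf C_j$ and $\mathsf Z_{j-1}$ with $j\ge2$. The multiplicity of $\mathsf Z_{j-1}$ is $\dim H^j(\mathfrak t_\bullet)$. In particular, the maps of this system are injective. There is an exact sequence

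$$0\to\mathsf Z_{j-1}\to\mathsf C_{j-1}\to\dots\to\mathsf C_0\to\mathbb Q\to0,\tag{5.1}$$

and each $\mathsf C_i$ is a sum of systems $\mathbb Q_\Gamma$, one for every set of $i+1$ corners.

The vanishing in (b) passes, in each variable, from the last two terms of a short exact sequence to the first. This proves (b).

For (a), only the constant summands contribute in degrees below $\ell$. There are none in $\mathsf C_j$ for $j\ge2$. In (5.1) they form the augmented chain complex of the boundary of the polygon. This contributes one class, in degree $j-2$. ∎

### 5.2. Comparison with Lie algebra homology

Let $\mathfrak l$ be one of the Lie algebras above, graded by weight plus form degree. Let $\mathcal C_k(\mathfrak l)$ be the weight $k$ part of $\operatorname{Sym}(\mathfrak l[1])$. An element $u\in\mathfrak l$ gives a generator $\bar u$ of degree $|u|-1$.

The Chevalley–Eilenberg differential $b$ has degree one and preserves the weight. We normalize it by $b\,e^{\bar u}=\overline{(du+u^2)}\,e^{\bar u}$ for $|u|=1$. When $\mathfrak l$ contains $Z$, we set

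$$\mathcal C(\mathfrak l)=\Big(\prod_k\mathcal C_k(\mathfrak l),\ b-\bar Z\Big).$$

Let $F\mathcal C(\mathfrak l)$ be the subcomplex of weights at least $\ell+1$.

**Proposition 5.3.** *$N_n$ is isomorphic to the kernel of $H^\ell(F\mathcal C(\mathfrak g))\to H^\ell(\mathcal C(\mathfrak g))$.*

*Proof.* The complexes $\mathcal C_k(\mathfrak t_m)$ have cohomology only in degree zero. Its total dimension is $m!$. The highest weight that occurs is $m-1=\ell+1$, with dimension $(m-1)!$.

The elements $e^{\bar\alpha_\pi}$ are linearly independent cocycles, since $\alpha_\pi^2=Z$. Hence $H^0(\mathcal C(\mathfrak t_m))=\mathbb Q[S_m]$. The subspace $H^0(F\mathcal C(\mathfrak t_m))$ is the annihilator of the polynomials of degree at most $m-2$ in the signs $\pm1$ that record the relative order of two letters. (This is the filtration of Varchenko and Gelfand [17].)

The indicator function of the shuffles of two words partitioning $[m]$ is such a polynomial. Identify $\pi$ with the cycle $(\pi,n)$. The facts recalled in Section 2 and a dimension count now give

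$$H^0(F\mathcal C(\mathfrak t_m))=(H_S\otimes\mathbb Q)^*.$$

Apply this to each cell of $T$. The space $H^0(\mathcal C(\mathfrak t(T)))$ is spanned by the orderings having all chords of $T$ as blocks. If $T$ consists of one chord $J$, then $H^0(F\mathcal C(\mathfrak t(T)))$ is the image of the transpose of $\operatorname{Res}_J$.

Let $\mathcal B$ be the total complex $\prod_k\Omega(\mathcal C_k(\mathfrak t))$, with its subcomplex $F\mathcal B$. The cellular complex shows that $H^\ell(F\mathcal B)=(V_n\otimes\mathbb Q)^*$. It also shows that $H^\ell(\mathcal B)$ is $\mathbb Q[S_m]$ modulo the orderings that have a block. The map between them evaluates a functional on the convergent cell-forms. Therefore

$$N_n=\ker\big(H^\ell(F\mathcal B)\to H^\ell(\mathcal B)\big)\cong\operatorname{coker}\big(H^{\ell-1}(\mathcal B)\to H^{\ell-1}(\mathcal B/F\mathcal B)\big).$$

Multiplication of forms gives a filtered chain map $\mathcal C(\mathfrak g)\to\mathcal B$. Filter its cone by weight, and then by the length $r$ of monomials. In weight $k$ and length $r\le k$, the total degree is the form degree plus $k-r\ge0$.

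By Lemma 5.2(b), the cone has no cohomology in degrees below $\ell$. The same holds modulo $F$. Both induced maps on $H^{\ell-1}$ are thus isomorphisms, and we may replace $\mathcal B$ by $\mathcal C(\mathfrak g)$ in the cokernel. ∎

Evaluation at a vertex of $K$, followed by projection to one triangle, maps $\mathfrak g$ onto $\mathfrak t_2$. Let $\mathfrak g'$ be the kernel, so that $\mathfrak g=\mathfrak g'\oplus\langle\alpha,Z\rangle$. By Lemma 5.2(a), in form degrees zero and one,

$$H^0(\mathfrak g')=0,\qquad H^1(\mathfrak g')\cong H^3(\mathfrak t_\bullet).$$

Write $\mathcal C'_k=\mathcal C_k(\mathfrak g')$, and define

$$\mathcal D_k=H^k(\mathcal C'_k),\qquad \mathcal D=\bigoplus_k\mathcal D_k,\qquad\mathcal O=\bigoplus_k\mathcal D_k^*.$$

The length filtration gives a spectral sequence starting from $\operatorname{Sym}(H(\mathfrak g')[1])$. Every generator has form degree at least one. This has three consequences.

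1. The complex $\mathcal C'_k$ has no cohomology in degrees below $k$.
2. The monomials of length one give an injection $H^1(\mathfrak g')\to\mathcal D$.
3. The coproduct makes $\mathcal O$ a graded commutative algebra, generated by lifts of a basis of $H^1(\mathfrak g')^*$.

Let $u$ be a $\hat{\mathfrak t}$-valued form with $[u,\mathfrak g']\subset\mathfrak g'$ and $du\in\mathfrak g'$. Put $L_u=[b,\bar u\,\cdot\,]$. Up to signs, this is the action of $\operatorname{ad}u$ plus multiplication by $\overline{du}$. So it is a coderivation of $\bigoplus_k\mathcal C'_k$ commuting with $b$, and

$$[L_u,L_{u'}]=\pm L_{[u,u']}.$$

In particular, $\mathsf a=L_\alpha$ maps $\mathcal D_k$ to $\mathcal D_{k+1}$, and $\mathsf a^2=\pm L_Z=0$.

**Lemma 5.4.** *$N_n$ is isomorphic to a subspace of $\ker(\mathsf a|_{\mathcal D_\ell})$ that contains $\mathsf a\mathcal D_{\ell-1}$.*

*Proof.* For $c\in\mathcal C'_k$ we have

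$$(b-\bar Z)(e^{\pm\bar\alpha}c)=e^{\pm\bar\alpha}(b\pm\mathsf a)c.$$

Hence $E=\cosh\bar\alpha\cdot\prod_k\mathcal C'_k\oplus\sinh\bar\alpha\cdot\prod_k\mathcal C'_k$ is a subcomplex of $\mathcal C(\mathfrak g)$. Its associated graded consists of the elements $c+\bar\alpha c'$. The graded quotient is acyclic, because $b\bar\alpha^j=j(j-1)\bar Z\bar\alpha^{j-2}$. So we may replace $\mathcal C(\mathfrak g)$ by $E$ in Proposition 5.3.

Inside $FE$, the terms built from $\mathcal C'_k$ with $k>\ell$ form a subcomplex. By property 1 it has no cohomology in degrees at most $\ell$. The quotient is $\sinh\bar\alpha\cdot\mathcal C'_\ell$. Thus $H^\ell(FE)$ embeds in $\mathcal D_\ell$, and the cocycle condition in weight $\ell+1$ places its image in $\ker\mathsf a$.

Finally, let $y$ represent a class in $\mathcal D_{\ell-1}$. The differential of $\cosh\bar\alpha\cdot y$ is $\sinh\bar\alpha\cdot\mathsf ay\in FE$. This is a coboundary in $E$, and its class in $\mathcal D_\ell$ is that of $\mathsf ay$. ∎

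### 5.3. The period three

*Proof of Theorem 5.1.* For each dissection $T$ choose a triangulation $T'$ refining it. Let $\tilde\sigma$ be the piecewise linear function on $K$ with value $\sigma_{T'}$ at the barycenter of $K_T$. By Proposition 4.4(a), its values on $K_T$ lie in $\sigma_{T'}+\mathfrak t(T)$.

The algebra $\mathfrak t(T)$ is generated by the $\mathfrak t(T'')$, for triangulations $T''$ refining $T$. So Proposition 4.4(b) gives

$$[\tilde\sigma,\mathfrak g']\subset\mathfrak g',\qquad d\tilde\sigma\in\mathfrak g',\qquad[\tilde\sigma,\alpha]=0.$$

The operator $\mathsf s=L_{\tilde\sigma}$ therefore acts on $\mathcal D$. It raises the weight by three and commutes with $\mathsf a$ up to sign.

Put $x_j=\mathsf s^j(1)\in\mathcal D_{3j}$. Up to sign, $x_1$ and $x_2$ are the classes of $d\tilde\sigma$ and $d(\tilde\sigma^2)$ in $H^1(\mathfrak g')$. At the vertices of $K$ the system $\mathfrak t$ vanishes in weights above two. Hence a class of such weight is determined by its integrals over the edges, and these integrals do not depend on the representative. By Proposition 4.4(c) and property 2, $x_2\ne0$.

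Choose $\zeta\in\mathcal O_6$ with $(\mathsf s^*)^2\zeta=1$. The operator $(\mathsf s^*)^2$ is an even derivation, so $(\mathsf s^*)^{2j}\zeta^j=j!$. Therefore **all $x_j$ are nonzero.**

Assign $\phi^{A,B,C}$ to the edge from $(AB)C$ to $A(BC)$. By (4.1) this is a cellular cocycle, and it defines a class $y_0\in\mathcal D_2$. Since $[\alpha,\phi]=\psi$, comparing integrals over edges gives $\mathsf ay_0=\pm x_1$. Put $y_j=\mathsf s^jy_0\in\mathcal D_{3j+2}$. Then

$$\mathsf a\,y_j=\pm x_{j+1}\ne0\qquad\text{for all }j\ge0.\tag{5.2}$$

If $3\mid n$, then $3\mid\ell$, and Lemma 5.4 gives $N_n\neq0$.

It remains to prove the upper bound. By Lemma 4.2, Theorem 4.3 and property 3, the algebra $\mathcal O$ is generated by elements $\zeta_2,\zeta_3,\zeta_6$ of the indicated weights. Here $\zeta_3^2=0$, because $\zeta_3$ is odd.

The transpose $\mathsf a^*$ is a derivation of square zero that lowers the weight by one, so $\mathsf a^*\zeta_2=0$. The case $j=0$ of (5.2) shows that $\mathsf a^*\zeta_3$ is a nonzero multiple of $\zeta_2$. The case $j=1$ shows that $\zeta_2\zeta_3$, which spans $\mathcal O_5$, lies in the image of $\mathsf a^*$. Applying $\mathsf a^*$ once more gives $\zeta_2^2=0$.

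Thus $\dim\mathcal D_k\le1$ for all $k$, and $\mathcal D_k=0$ for $k\equiv1\pmod 3$. The $x_j$ and $y_j$ therefore form a basis of $\mathcal D$. By (5.2), the kernel of $\mathsf a$ on $\mathcal D_\ell$ is zero unless $3\mid\ell$, and then it has dimension at most one. Lemma 5.4 completes the proof. ∎

**Example 5.5.** For $n=6$ the class $x_1$ accounts for the difference between the dimensions $3$ and $4$ in Example 3.3. For $n=9$ the class $x_2$ accounts for the difference between $1088$ and $1089$ found in [6]. The next exceptional case is $n=12$. By Theorem 3.1, the missing form never produces a period outside the rational span of the cellular integrals.
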